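\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{An exact optical analogue for rotating BTZ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{BTZ black holes, optical vortex, inner horizon, polarization waves, analogue gravity}
\begin{abstract}
We construct an optical vortex whose long polarization waves obey the
Klein-Gordon equation of the rotating BTZ black hole, with the conformal factor
included and with any prescribed mass. The vortex is an exact stationary
solution of the paraxial equations in a medium whose index, Kerr coefficient and
birefringence have explicit radial profiles. It contains both horizons and the
whole exterior, and it places the AdS boundary at a finite radius. On any compact
region and over a finite distance, the error due to dispersion is bounded by a
constant times $m^{-2}$, where $m$ is the topological charge. We also prove that
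no vortex in a uniform Kerr medium reproduces even the BTZ light cones, and that
the ordinary phonons of a stationary vortex never reproduce the wave equation of
the nonextremal rotating black hole.
\end{abstract}
\maketitle

\section{Introduction}

Analogue gravity rests on Unruh's observation that sound in a moving fluid
propagates like a scalar field in a curved spacetime \cite{unruh,review}. A
surface on which the normal velocity of the flow reaches the sound speed acts as
a horizon. Such horizons have been produced in optical fibres \cite{philbin},
atomic condensates \cite{nova} and polariton fluids \cite{falque}, mostly in
flows that are effectively one-dimensional.

Rotation requires a second dimension, and the photon fluid of an optical vortex
provides one \cite{marino}. A horizon and an ergosurface were observed in this
system by Vocke \emph{et al.} \cite{vocke}. Chen, Zhang and Zhang then proposed a
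vortex that also has an inner horizon, as an analogue of the rotating
Ba\~{n}ados-Teitelboim-Zanelli (BTZ) black hole \cite{chen}, and Wu \emph{et al.}
measured its horizons \cite{wu}. In these two works the phase is a three-parameter
fit, chosen so that the velocity curves cross in the right order. The resulting
metric resembles the BTZ metric but is not equal to it, and the beam does not
satisfy the stationary continuity equation.

The BTZ black hole \cite{btz,bhtz} is attractive because its wave equation is
solvable and has a known meaning in the AdS/CFT correspondence. To make use of
this, an analogue must reproduce that equation, also far from the horizon. For the
static black hole, de Oliveira and Mosna achieved this with a unidirectional flow
\cite{oliveira}. With rotation, Giacomelli and Liberati matched the metric up to a
conformal factor, in a bounded range of radii \cite{giacomelli}. Garza, Kabat and
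van Gelder gave fluid pictures on conical and time-dependent spaces, without
requiring the flows to be physical \cite{garza}. In this paper we give an exact
optical model of the rotating black hole, for every allowed mass and spin, from
inside the inner horizon to the AdS boundary. It combines a new family of acoustic
coordinates with two known ideas. Hossenfelder and Zingg pointed out that a wrong
conformal factor can be compensated by a position-dependent mass
\cite{hossenfelder}, and Visser and Weinfurtner showed that a linear coupling
between two condensates gives one phonon branch a mass \cite{visser}. Here the two
components are the polarizations of light, and the coupling is a birefringence. We
also show why the simpler models cannot be made exact.

The plan is as follows. In the second section we find all stationary vortices with
the light cones of the BTZ black hole and prove two limits on what their phonons
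can simulate. In the third section we give the beam and the medium that realize
the BTZ wave equation, and we bound the error caused by dispersion. The fourth
section contains the conclusion and the remaining problems.

\section{Optical analogue of BTZ black holes}

Consider first a beam with a single polarization and wave number $k$, in a medium
of index $n_0+\delta n+n_2|E|^2$ with $n_2<0$. We choose a small reference angle
$\vartheta$ and use $t=\vartheta z$ as time. With $\xi=1/(k\vartheta)$,
$V=-\delta n/(n_0\vartheta^2)$ and $\gamma=-n_2/(n_0\vartheta^2)$, the paraxial
equation is
\begin{equation}
i\xi\partial_tE=-\frac{\xi^2}{2}\nabla^2E+VE+\gamma|E|^2E. \label{nlse}
\end{equation}
The transverse position is $\mathbf{x}$, with polar coordinates $(R,\theta)$. The
real functions $V$ and $\gamma>0$ may depend on $\mathbf{x}$ and $t$. Writing
$E=\sqrt{\rho}\,e^{i\psi/\xi}$ and $\mathbf{v}=\nabla\psi$ gives
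\begin{align}
&\partial_t\rho+\nabla\cdot(\rho\mathbf{v})=0, \label{cont}\\
&\partial_t\psi+\frac{v^2}{2}+V+\gamma\rho=\frac{\xi^2}{2}\frac{\nabla^2\sqrt{\rho}}{\sqrt{\rho}}. \label{bern}
\end{align}
A phase perturbation $\psi_1$ of long wavelength obeys the massless wave equation
of the acoustic metric \cite{review,marino}
\begin{equation}
ds_{\rm ac}^2=\frac{\rho^2}{c^2}\left[-c^2dt^2+|d\mathbf{x}-\mathbf{v}dt|^2\right],
\qquad c^2=\gamma\rho. \label{ac}
\end{equation}
Equation (\ref{bern}) can always be satisfied by a choice of $V$. The real
restrictions are Eq.~(\ref{cont}) and the absence of vorticity. By a \emph{vortex}
we mean a rotationally symmetric flow on an annulus, possibly depending on $t$,
with $v_\theta=\xi m/R$ and $m\neq0$. All flows are smooth, with $\rho>0$.

The metric to be simulated is
\begin{equation}
ds_{\rm BTZ}^2=-f\,dT^2+\frac{dr^2}{f}+r^2\Big(d\phi-\frac{J}{2r^2}dT\Big)^2,\qquad
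f=-M+\frac{r^2}{l^2}+\frac{J^2}{4r^2}, \label{btz}
\end{equation}
with $0<J\leq Ml$. Its horizons $r_-\leq r_+$ are the zeros of
$f=(r^2-r_+^2)(r^2-r_-^2)/(l^2r^2)$, and its ergosurface is at $r_E=\sqrt{M}\,l$.
The earlier optical models identify $r$ with the laboratory radius and take a
constant sound speed. Neither choice is necessary. For a constant $\beta\geq0$
define
\begin{equation}
N=1+\beta r^2,\qquad P=r^2(N^2-f),\qquad R=\frac{r}{\sqrt{N}}. \label{NP}
\end{equation}
Then $dR=N^{-3/2}dr$ and $N=1/(1-\beta R^2)$. Where $P>0$, introduce $t$ and
$\theta$ by
\begin{equation}
dT=dt-\frac{\sqrt{P}}{rNf}\,dr,\qquad
d\phi=d\theta-\frac{J\beta}{2}dt-\frac{J}{2r^2}\frac{\sqrt{P}}{rNf}\,dr. \label{trans}
\end{equation}
Since $\sqrt{P}/(rN)=\sqrt{1-f/N^2}$, these coordinates differ from the ingoing
Eddington-Finkelstein ones by smooth functions and are regular at both horizons.
Substitution gives
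\begin{equation}
-f\,dT^2+\frac{dr^2}{f}=-N^2dt^2+\frac{1}{N^2}\Big(dr+\frac{N\sqrt{P}}{r}dt\Big)^2,\qquad
d\phi-\frac{J}{2r^2}dT=d\theta-\frac{J}{2R^2}dt,
\end{equation}
and therefore
\begin{equation}
ds_{\rm BTZ}^2=N\left[-c^2dt^2+|d\mathbf{x}-\mathbf{v}dt|^2\right], \label{btzac}
\end{equation}
with
\begin{equation}
c^2=N,\qquad v_R=-\frac{\sqrt{P}}{RN},\qquad v_\theta=\frac{J}{2R}. \label{flow}
\end{equation}
This flow is irrotational for every $\beta$. It is a vortex of charge $m$ when
$\xi=J/(2m)$.

For $\beta=0$ we recover the flow of Refs.~\cite{giacomelli,chen}, which exists
only where $f<1$. For $\beta\geq1/(4l^2)$ there is no outer limit. Indeed
$f\leq0$ between the horizons, while $f<r^2/l^2\leq4\beta r^2\leq N^2$ for $r>r_+$,
so $P>0$ for all $r\geq r_-$. The whole exterior then fits inside the circle
$R=\beta^{-1/2}$, which represents the AdS boundary. The simplest choice is
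\begin{equation}
\beta=\frac{1}{2l^2},\qquad P=\frac{r^6}{4l^4}+(1+M)r^2-\frac{J^2}{4}. \label{choice}
\end{equation}
This $P$ is increasing and has one positive zero $r_0<r_-$, so the flow covers
$r_0<r<\infty$.

From Eq.~(\ref{flow}) we have $c^2-v_R^2=f/N$. The acoustic horizons are thus at
$r_\pm$, and their surface gravities take the BTZ values,
\begin{equation}
\kappa_\pm=\frac{|\partial_R(c^2-v_R^2)|}{2c}\bigg|_{r_\pm}=\frac{r_+^2-r_-^2}{l^2r_\pm}.
\end{equation}
Because $\partial_T=\partial_t+(J\beta/2)\partial_\theta$, the nonrotating frame of
the black hole turns at the rate $J\beta/2$ in the laboratory. In that frame the
squared flow speed is $c^2-(r^2/l^2-M)/N$, which puts the ergosurface at $r_E$. The
condition $Ml^2>J^2$, needed in Ref.~\cite{chen} to include the ergosurface, has
disappeared. For the parameters $M=3$, $J=1.3l$ used there, the choice
(\ref{choice}) places the inner horizon, the outer horizon, the ergosurface and
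the AdS boundary at $R/l\approx0.37$, $1.08$, $1.10$ and $1.41$.

The continuity equation requires $\rho Rv_R=-Q$ with a constant $Q>0$. Hence
\begin{equation}
\rho=\frac{QN}{\sqrt{P}},\qquad ds_{\rm ac}^2=\Omega^2ds_{\rm BTZ}^2,\qquad
\Omega=\frac{\rho}{N}=\frac{Q}{\sqrt{P}}, \label{rho}
\end{equation}
and the medium must have $\gamma=\sqrt{P}/Q$. The light cones are now exact, but
the factor $\Omega$ changes the wave equation. Let $\nabla_\mu$ and $\Box$ refer to
the BTZ metric. For any function $u$,
\begin{equation}
\Omega^{-1/2}\nabla^\mu(\Omega\nabla_\mu u)=(\Box-U)(\Omega^{1/2}u),\qquad
U=\Omega^{-1/2}\Box\Omega^{1/2}. \label{resc}
\end{equation}
The phonon equation is $\nabla^\mu(\Omega\nabla_\mu\psi_1)=0$, so the rescaled
phonon feels the potential $U$. Put $X=r^2$ and $h=Xf$, so that
$P=X(1+\beta X)^2-h$. On functions of $r$ one has $\Box=4\partial_Xh\partial_X$,
and
\begin{equation}
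U=\frac{5}{4}\,\frac{h\,(\partial_XP)^2}{P^2}-\frac{\partial_X(h\,\partial_XP)}{P}. \label{U}
\end{equation}

One might hope that a better beam would avoid the graded $\gamma$, or the
potential $U$. The next two statements exclude this. In comparing a vortex with
the black hole we always identify $\partial_\theta$ with $\partial_\phi$. For a
stationary vortex we also identify $\partial_t$ with a constant combination of
$\partial_T$ and $\partial_\phi$.

\medskip\noindent\textbf{Statement I.} \emph{Let $V(t,\mathbf{x})$ be arbitrary.
(a) If $\gamma$ is constant, no flow on a connected transverse region, with or
without symmetry, has an acoustic metric isometric to a region of a BTZ black hole
that encircles the hole. (b) If a vortex, stationary or not, has
$ds_{\rm ac}^2=\Omega^2ds_{\rm BTZ}^2$, then neither $\gamma$ nor $\Omega$ is
constant.}\medskip

To prove (a), we determine all flows whose metric satisfies the Einstein equations
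with a negative cosmological constant. Up to a constant factor, the metric
(\ref{ac}) is $-c^4dt^2+c^2|d\mathbf{x}-\mathbf{v}dt|^2$, and $c^2$ obeys
Eq.~(\ref{cont}). Suppose that its Ricci tensor is $-2/a^2$ times the metric. The
slices of constant $t$ have the metric $c^2\delta_{ij}$, the lapse $c^2$ and the
extrinsic curvature
\begin{equation}
K_{ij}=\frac{\partial_tc^2+\mathbf{v}\cdot\nabla c^2}{2c^2}\,\delta_{ij}+\partial_i\partial_j\psi
=\partial_i\partial_j\psi-\frac12\delta_{ij}\nabla^2\psi,
\end{equation}
where the second form uses continuity. The slices are therefore maximal. The
momentum constraint is $\partial_jK_{ij}=0$, which says that $H=K_{11}-iK_{12}$ is
holomorphic in $\zeta=x^1+ix^2$. Since $K_{ij}K^{ij}=2|H|^2/c^4$, the Hamiltonian
constraint and the evolution equation for the vanishing trace of $K_{ij}$
\cite{gourgoulhon} read
\begin{equation}
\nabla^2\ln c=\frac{c^2}{a^2}-\frac{|H|^2}{c^2},\qquad
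\nabla^2c^2=\frac{2c^4}{a^2}+2|H|^2.
\end{equation}
They are equivalent to
\begin{equation}
\nabla^2c=\frac{c^3}{a^2},\qquad|\nabla c|=|H|. \label{pair}
\end{equation}

Fix $t$. The first equation shows that $c$ is not constant, so $H\neq0$ on some
disc. There the metric $|H|^2|d\zeta|^2$ is flat, and we write $\Delta$ for its
Laplacian. In this metric $c$ has a gradient of unit length, and
$\Delta c=c^3/(a^2|H|^2)>0$. The level lines of $c$ are thus parallel curves of
nonzero curvature. Using $c$ and the direction $\varphi$ of the gradient as local
coordinates, the flat metric becomes $dc^2+[c-s(\varphi)]^2d\varphi^2$ for some
function $s$, and $\Delta c=1/(c-s)$. It follows that $a^2|H|^2=c^3(c-s)$. But
$\ln|H|$ is harmonic, so
\begin{equation}
0=(c-s)\,\Delta\left[3\ln c+\ln(c-s)\right]
=\frac{3s}{c^2}-\frac{s''}{(c-s)^2}-\frac{2s'^2}{(c-s)^3}.
\end{equation}
At fixed $\varphi$ this is an identity between rational functions of $c$. If
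$s\neq0$, the pole at $c=0$ cannot cancel. Hence $s\equiv0$, and $(c,\varphi)$ are
polar coordinates. With a suitable orientation, $Z=ce^{i\varphi}$ is then
holomorphic in $\zeta$, with $|dZ/d\zeta|=|H|=|Z|^2/a$. The derivative of $1/Z$ has
constant modulus and so is constant. This gives $c=a/|\mathbf{x}-\mathbf{x}_0(t)|$
on the disc. Solutions of the elliptic equation in (\ref{pair}) are analytic, so
the formula holds on the whole slice.

Let $(R,\theta)$ be centred on $\mathbf{x}_0$ for the rest of this paragraph. The
holomorphic function $H$ has modulus $a/R^2$, which fixes it up to a phase. It
determines $\mathbf{v}$ up to a uniform expansion and a translation,
\begin{equation}
\mathbf{v}=\Big(\frac{q_1}{R}+\alpha R\Big)\mathbf{e}_R+\frac{q_2}{R}\,\mathbf{e}_\theta+\mathbf{v}_0,
\qquad q_1^2+q_2^2=a^2,
\end{equation}
where $q_1,q_2,\alpha,\mathbf{v}_0$ depend only on $t$. Continuity becomes
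$(\mathbf{v}_0-\dot{\mathbf{x}}_0)\cdot\nabla c^2=2a^2q_1/R^4$. This forces $q_1=0$
and $\mathbf{v}_0=\dot{\mathbf{x}}_0$, and so $q_2=\pm a$. With
$\bar R=Re^{-\int\alpha dt}$ and $d\bar t=e^{-2\int\alpha dt}dt$, the metric is
\begin{equation}
a^2\left[\frac{d\bar R^2}{\bar R^2}+d\theta^2\mp\frac{2a\,d\bar t\,d\theta}{\bar R^2}\right].
\end{equation}
This is the self-dual quotient of AdS$_3$ found by Coussaert and Henneaux
\cite{coussaert}, and it is the only such Einstein geometry that a uniform Kerr
medium can produce. It has at least three independent single-valued Killing
fields, namely $\partial_\theta$, $\partial_{\bar t}$ and
$2\bar t\partial_{\bar t}+\bar R\partial_{\bar R}$. A connected region encircling a
BTZ black hole has only two. The reason is that they must commute with a nonzero
power of the BTZ identification, which is hyperbolic or parabolic in each factor of
$SL(2,\mathbb{R})\times SL(2,\mathbb{R})$ \cite{bhtz}. This proves (a).

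For (b), write a rotationally symmetric metric as
$\hat g_{ab}dy^ady^b+\mathcal{R}^2(d\theta+A_ady^a)^2$. The twist of
$\partial_\theta$,
\begin{equation}
\tau=\frac{\mathcal{R}^3\,|\partial_0A_1-\partial_1A_0|}{\sqrt{-\det\hat g}},
\end{equation}
is a scalar, and it is multiplied by $\Omega$ when the metric is multiplied by
$\Omega^2$. For the metric (\ref{btz}) it equals $J$. For a vortex we have
$\mathcal{R}=\rho R/c$, $A=-\xi m\,dt/R^2$ and $\sqrt{-\det\hat g}=\rho^2/c$, so
$\tau=2\xi|m|/\gamma$. Thus
\begin{equation}
\Omega\,\gamma=\frac{2\xi|m|}{J}.
\end{equation}
If one of $\Omega$ and $\gamma$ is constant, so is the other. A constant multiple
of a BTZ metric is again a BTZ metric, and this contradicts (a). In particular, no
refinement of the fitted phase of Refs.~\cite{chen,wu} can give the BTZ light cones
in a uniform Kerr medium.

\medskip\noindent\textbf{Statement II.} \emph{Up to units and the directions of the
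flow, every stationary vortex whose metric is conformal to (\ref{btz}) is given by
Eqs.~(\ref{NP}), (\ref{flow}) and (\ref{rho}), with $N=|1+\beta r^2|$ for some real
$\beta$. If $r_-<r_+$, no rescaling of $\psi_1$ by a nonvanishing function turns
the phonon equation of a stationary vortex into $(\Box-\mu^2)\chi=0$ with constant
$\mu^2$.}\medskip

For the first part, suppose that Eq.~(\ref{btzac}) holds with some positive
function $N(R)$. Rescale $t$ so that $\partial_t=\partial_T-\omega_0\partial_\phi$,
and let $q=Rv_\theta$. Comparing the scalar products of $\partial_t$ and
$\partial_\theta$, and the volume elements, gives
\begin{equation}
r^2=NR^2,\qquad\frac{q}{R^2}=\frac{J}{2r^2}+\omega_0,\qquad
f=N(c^2-v_R^2),\qquad\Big|\frac{dr}{dR}\Big|=Nc.
\end{equation}
The derivative of the second relation is $|dr/dR|=(2|q|/J)N^{3/2}$, so
$c=(2|q|/J)\sqrt{N}$. A change of the laboratory unit of length makes $2|q|=J$.
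Then $c^2=N=|1+\beta r^2|$ with $\beta=2\omega_0/J$. The third relation gives $v_R$,
and continuity gives $\rho$.

For the second part, equality of the second-order terms of the two equations makes
the metrics conformal. By Eq.~(\ref{resc}), equality of the first-order terms
makes the rescaling proportional to $\Omega^{1/2}$. We would then need $U=\mu^2$ on
an interval, and hence identically, because $U$ is rational in $X$. However,
$P=-J^2/4<0$ at $X=0$ and $P\geq0$ at $X=r_-^2$. So $P$ has a zero $X_0$ with
$0<X_0\leq r_-^2$, of some order $\nu\geq1$. If $X_0<r_-^2$, then $h(X_0)>0$, and
Eq.~(\ref{U}) has a double pole with coefficient $h(X_0)\nu(\nu+4)/4$. If
$X_0=r_-^2$, then $1+\beta X_0=0$ and $\partial_XP=-\partial_Xh\neq0$ at that point,
and $U$ has a simple pole with residue $\partial_Xh/4$. In neither case is $U$
constant.

\section{Optical realization}

Statement I shows that the nonlinearity must be graded. Statement II shows that one
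more function is needed to cancel $U$. The polarization of the beam supplies it.
In a medium with an isotropic Kerr response and a weak birefringence along fixed
axes, the two linear components obey
\begin{equation}
i\xi\partial_tE_1=-\frac{\xi^2}{2}\nabla^2E_1+V_1E_1
+\gamma\left[|E_1|^2+(1+b)|E_2|^2\right]E_1-b\gamma E_2^2E_1^*, \label{vec}
\end{equation}
and the same equation with $1\leftrightarrow2$. The constant $b$ is fixed by the
self- and cross-interactions $g=(1+b)\gamma$ and $g_{12}=(1-b)\gamma$ of circularly
polarized light. We assume $b>0$. Such two-component fluids of light were studied
in Ref.~\cite{martone}, and their polarization waves have been observed in
rubidium vapour, where $g_{12}/g\approx0.4$ and so $b\approx0.4$ \cite{piekarski}.
A horizon for the corresponding spin waves of an atomic condensate was considered
in Ref.~\cite{berti}.

Choose $M$, $J$, $l$, $\beta\geq0$, $Q>0$, a real number $\mu^2$ and an integer
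$m\geq1$, and set $\xi=J/(2m)$. With $N$, $P$, $\mathbf{v}$, $\rho$ and $U$ as in
the preceding section, we take the beam
\begin{equation}
E_1=\Big(\frac{QN}{\sqrt{P}}\Big)^{1/2}\exp\Big(im\theta+\frac{iS}{\xi}\Big),\qquad
E_2=0,\qquad S=-\int\frac{\sqrt{P}}{rN^2}\,dr, \label{beam}
\end{equation}
and the medium
\begin{equation}
\gamma=\frac{\sqrt{P}}{bQ},\qquad
V_1=-\frac{N}{b}-\frac{v^2}{2}+\frac{\xi^2}{2}\frac{\nabla^2\sqrt{\rho}}{\sqrt{\rho}},\qquad
V_2=V_1+\frac{\xi^2}{2}\eta,\qquad\eta=N(\mu^2-U). \label{medium}
\end{equation}
A weak probe in the second polarization is written as
\begin{equation}
E_2=E_1\Big(u-\frac{i\xi}{2}\,p\Big),
\end{equation}
with $u$ and $p$ real. Thus $u$ is the local rotation angle of the plane of
polarization, and $p$ measures the ellipticity.

\medskip\noindent\textbf{Statement III.} \emph{On the annulus where $P>0$, the beam
(\ref{beam}) is an exact stationary solution of Eq.~(\ref{vec}) in the lossless
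medium (\ref{medium}). In the hydrodynamic limit $m\to\infty$, the rescaled
polarization angle $\chi=P^{-1/4}u$ obeys}
\begin{equation}
(\Box-\mu^2)\chi=0 \label{KG}
\end{equation}
\emph{on the rotating BTZ spacetime. For the choice (\ref{choice}), this holds for
all $r_0<r<\infty$.}\medskip

To verify this, note that Eq.~(\ref{vec}) reduces to Eq.~(\ref{nlse}) when $E_2=0$.
Since $dS/dR=v_R$ and $\xi m=J/2$, the beam has the velocity (\ref{flow}).
Equation (\ref{cont}) holds because $\rho Rv_R=-Q$. Equation (\ref{bern}) holds by
the definition of $V_1$, because $\gamma\rho=N/b$. The quantum pressure has been
kept, so the solution is exact for every $m$.

Perturbations of $E_1$ do not enter the linearized equation for $E_2$. We insert
$E_2=E_1w$ in that equation and subtract $w$ times the equation for $E_1$. Using
$\nabla\ln E_1=\frac12\nabla\ln\rho+i\mathbf{v}/\xi$ and $b\gamma\rho=N$, we obtain
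\begin{equation}
i\xi Dw=\frac{\xi^2}{2}Lw+N(w-w^*),
\end{equation}
where
\begin{equation}
D=\partial_t+\mathbf{v}\cdot\nabla,\qquad L=L_0+\eta,\qquad L_0=-\rho^{-1}\nabla\cdot\rho\nabla.
\end{equation}
Its real and imaginary parts are
\begin{equation}
Dp=Lu,\qquad Du=-Np-\frac{\xi^2}{4}Lp. \label{sys}
\end{equation}
No long-wavelength approximation has been made so far. The coefficients of $D$ and
$L$ do not depend on $m$, which enters only through the explicit factor
$\xi^2/4=J^2/(16m^2)$. Without that term we have $p=-Du/N$ and
\begin{equation}
-\rho D(N^{-1}Du)+\nabla\cdot(\rho\nabla u)=\rho\eta u. \label{lim}
\end{equation}
In the coordinates $(t,\mathbf{x})$, the BTZ metric (\ref{btzac}) has
$\sqrt{-g}=N^2$ and
$g^{\mu\nu}k_\mu k_\nu=N^{-1}[-N^{-1}(k_t+\mathbf{v}\cdot\mathbf{k})^2+\mathbf{k}^2]$.
Since $\nabla\cdot(\rho\mathbf{v})=0$, the left side of Eq.~(\ref{lim}) equals
$\partial_\mu(\Omega\sqrt{-g}\,g^{\mu\nu}\partial_\nu u)$ with $\Omega=\rho/N$.
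Hence $\nabla^\mu(\Omega\nabla_\mu u)=\Omega\eta u/N$. By Eq.~(\ref{resc}), the
field $\Omega^{1/2}u$, which is a constant multiple of $\chi$, satisfies the wave
equation with the potential $U+\eta/N=\mu^2$. This is Eq.~(\ref{KG}).

Neither of the two new ingredients can be dropped from this scheme. The
polarization waves see a metric of the form (\ref{ac}) with $\gamma$ replaced by
$b\gamma$, so Statement I applies to them. If $V_2=V_1$, they obey the phonon
equation of that metric, so Statement II applies as well.

For $\beta=0$ the model is particularly simple. The sound speed is constant, and
$v^2=1+M-R^2/l^2$. Up to a constant and a term of order $m^{-2}$, we then have
$V_1=R^2/(2l^2)$, which is an ordinary parabolic index profile. Moreover, the phase,
which was replaced by a fit in Ref.~\cite{chen}, is elementary. With
$\Sigma^2=(1+M)^2-J^2/l^2$, differentiation confirms that
\begin{equation}
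S=-\frac{\sqrt{P}}{2}-\frac{(1+M)l}{4}\arcsin\frac{2r^2/l^2-1-M}{\Sigma}
+\frac{J}{4}\arcsin\frac{1+M-J^2/(2r^2)}{\Sigma}.
\end{equation}

It remains to justify the limit $m\to\infty$. The neglected term has the highest
derivatives, and the flow is supersonic between the horizons, so this needs an
argument. It also needs a finite system, in which the flow is fed and drained. Fix
any closed annulus on which $P>0$ and call it the core. With the choice
(\ref{choice}), it can contain both horizons and reach an arbitrarily large $r$. Add
a buffer ring on each side, ending at a wall with Neumann conditions for $E_1$ and
$E_2$. Continue $\rho>0$, $N>0$, $v_R$ and $\eta$ smoothly into the buffers,
independently of $m$, with $v_R=0$ and $\rho$ constant near the walls. Keep
$v_\theta=J/(2R)$, $\gamma=N/(b\rho)$ and the formulas (\ref{medium}) for $V_1$ and
$V_2$, and add to both potentials the term
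$i\xi\nabla\cdot(\rho\mathbf{v})/(2\rho)$. This gain or absorption vanishes in the
core and makes $E_1$ stationary everywhere. Being the same for both polarizations,
it cancels in the equation for $w$. Equations (\ref{sys}) therefore hold on the
whole annulus, with Neumann conditions for $u$ and $p$.

We now use units with $l=1$ and write
$\langle y,y'\rangle=\int\rho\,yy'\,d^2x$, with norm $\|y\|$, and
$\|y\|_1^2=\|y\|^2+\|\nabla y\|^2$.

\medskip\noindent\textbf{Statement IV.} \emph{Let $(u_0,p_0)$ be a smooth solution of
Eqs.~(\ref{sys}) with $\xi=0$ that vanishes near the walls for $0\leq t\leq t_*$.
Let $(u,p)$ be the solution with $\xi=J/(2m)$ and the same initial data. There is a
constant $C$, independent of $m$ and of the solution, such that for
$0\leq t\leq t_*$}
\begin{equation}
\|u(t)-u_0(t)\|_1\leq\frac{J^2}{16m^2}\int_0^te^{C(t-t')}\|Lp_0(t')\|_1\,dt'. \label{bound}
\end{equation}
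\medskip

In the core, $P^{-1/4}u_0$ solves Eq.~(\ref{KG}) exactly. The condition at the
walls holds for any smooth data supported in the core, until sound has crossed a
buffer. This time can be made as long as desired by lowering $N$ and $|v_R|$ in the
buffers, on which $C$ also depends.

The proof is an energy estimate of the kind used for the semiclassical limit of
Eq.~(\ref{nlse}) \cite{grenier}. The linearized equation for $E_2$ is a Neumann
Schr\"{o}dinger equation with bounded potential terms. Its solution is continuous
in $H^2$ and continuously differentiable in $L^2$, which justifies the steps below.
Let $\tilde u=u-u_0$, $\tilde p=p-p_0$ and $\mathcal{K}=N+\xi^2L_0/4$. Then
\begin{equation}
D\tilde p=(L_0+\eta)\tilde u,\qquad
D\tilde u=-\mathcal{K}\tilde p-\frac{\xi^2}{4}\eta\tilde p+F,\qquad F=-\frac{\xi^2}{4}Lp_0. \label{err}
\end{equation}
Consider the positive quantity
\begin{equation}
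\mathcal{E}=\langle\tilde u,(1+L_0)\tilde u\rangle+\langle\tilde p,\mathcal{K}\tilde p\rangle
=\|\tilde u\|_1^2+\|\sqrt{N}\tilde p\|^2+\frac{\xi^2}{4}\|\nabla\tilde p\|^2.
\end{equation}
The flow is tangent to the walls. For $y$ satisfying the Neumann condition, and for
$\sigma=1$ or $\sigma=N$, integration by parts therefore gives
\begin{align}
\langle\sigma y,\mathbf{v}\cdot\nabla y\rangle&=-\frac12\int\nabla\cdot(\sigma\rho\mathbf{v})\,y^2\,d^2x,\\
\langle L_0y,\mathbf{v}\cdot\nabla y\rangle&=\int\Big[\rho\,\partial_iv_j\,\partial_iy\,\partial_jy
-\frac12\nabla\cdot(\rho\mathbf{v})|\nabla y|^2\Big]d^2x.
\end{align}
These involve only the smooth background and hold whether or not the flow is
supersonic. They allow us to replace $\partial_t$ by $D$ in $d\mathcal{E}/dt$ at the
cost of a term $O(\mathcal{E})$, uniformly in $m$. When Eqs.~(\ref{err}) are
inserted, the two terms $\langle L_0\tilde u,\mathcal{K}\tilde p\rangle$ cancel, and
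we are left with
\begin{equation}
\frac12\frac{d\mathcal{E}}{dt}=\langle\mathcal{K}\tilde p,(\eta-1)\tilde u\rangle
-\frac{\xi^2}{4}\langle(1+L_0)\tilde u,\eta\tilde p\rangle
+\langle(1+L_0)\tilde u,F\rangle+O(\mathcal{E}).
\end{equation}
We integrate each $L_0$ by parts once. Since $\xi\leq J/2$, the first two terms are
$O(\mathcal{E})$, and the third is at most $\sqrt{\mathcal{E}}\,\|F\|_1$. Thus
$d\mathcal{E}/dt\leq2C\mathcal{E}+2\sqrt{\mathcal{E}}\,\|F\|_1$. As
$\mathcal{E}(0)=0$, Gr\"{o}nwall's inequality gives Eq.~(\ref{bound}). With $F=0$,
the same estimate shows that no polarization wave grows faster than $e^{Ct}$ in the
norm $\sqrt{\mathcal{E}}$, however short its wavelength.

The input beam (\ref{beam}) could be prepared with a spatial light modulator, as in
Ref.~\cite{wu}, provided that the amplitude is shaped along with the phase. A chosen
solution $\chi$ is launched by imprinting $u=P^{1/4}\chi$ and $p=-Du/N$ on the
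polarization, and it is read out by polarimetry at the exit face. For an estimate
of the scales, take a wavelength of $795$~nm, $n_0\approx1$ and
$\vartheta^2=10^{-5}$, which lies within the range of nonlinear index changes
reported in Ref.~\cite{piekarski}. Then $\xi\approx40~\mu$m. For $J=1.3l$ and $m=10$
this gives $l\approx0.6$~mm, and a time $t=l$ corresponds to about $20$~cm of
propagation. An error $\delta V$ in $V_2-V_1$ shifts $\mu^2$ by
$2\delta V/(\xi^2N)$. A larger charge therefore reduces the dispersion but demands
finer control of the birefringence.

\section{Conclusion and Discussion}

We have replaced the fitted optical analogue of the rotating BTZ black hole by an
exact one. The beam (\ref{beam}) is stationary in the medium (\ref{medium}), and its
polarization angle obeys the BTZ Klein-Gordon equation up to an error of order
$m^{-2}$. The mass and spin of the black hole and the mass of the field can be
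chosen independently, and the model covers both horizons and the whole exterior. We
have also shown why the earlier scheme could only be approximate. A vortex in a
uniform Kerr medium cannot have the BTZ light cones. A graded nonlinearity corrects
the light cones, but the ordinary phonons of a stationary vortex still feel a
potential that is not constant.

Because the wave equation is the exact one, its known solutions carry over. For
example, the BTZ quasinormal modes \cite{birmingham} with azimuthal number $j$ and
overtone number $n$ solve Eq.~(\ref{lim}) with the laboratory frequencies
\begin{equation}
\omega=\frac{jJ\beta}{2}\pm\frac{j}{l}-i\,\frac{r_+\mp r_-}{l^2}\Big(2n+1+\sqrt{1+\mu^2l^2}\Big),
\end{equation}
where the first term comes from the rotation of the frame. The birefringence thus
tunes the conformal dimension of the dual operator. We have not shown that the
spectrum of a finite device converges to these values, which would require a study
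of the reflection at its outer edge.

Several other limitations remain. The results concern the paraxial model with a
local Kerr response and a weak probe. The profiles become singular at $r_0$ and at
the AdS boundary, so an experiment can cover only a compact part of the annulus, and
the bound (\ref{bound}) is not uniform as that part grows. The bound also does not
establish stability over unlimited distances, where the two horizons may act as a
black hole laser \cite{corley}. Finally, a purely thermal nonlinearity has $b=0$ and
is not suitable. An atomic vapour has the required polarization response, but
producing the three radial profiles in it is an open experimental problem.

\end{document}
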